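\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools,enumerate,fullpage}
\usepackage{hyperref}

\renewcommand{\thepart}{\Alph{part}}
\numberwithin{section}{part}
\renewcommand{\thesection}{\thepart\arabic{section}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\hV}{\mathbf{V}}
\newcommand{\hu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Dst}{\mathbf{D}_{\mathrm{st}}}
\newcommand{\Drig}{\mathbf{D}^\dag_{\mathrm{rig}}}
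\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{The tangent line to the eigencurve at Eisenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the derivative of the cuspidal Coleman family through a critical-slope Eisenstein series, with no non-criticality hypothesis. It is a generating series for $p$-adic periods of mixed Artin--Tate motives. We deduce formulae for derivatives of Hecke eigenvalues in terms of $p$-adic polylogarithms, a reciprocity law linking eigencurves of different tame levels, and a non-vanishing theorem for these periods at every odd prime $p$.
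\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
Let $p$ be an odd prime. The critical-slope Eisenstein series
\[ f_\beta=\sum_{\substack{m,n\ge1\\ p\nmid m}}\psi(m)\tau(n)\,n^k\,q^{mn} \]
of weight $k+1\ge2$ belongs to a Coleman family $\hf$ whose nearby classical members are cusp forms. Loeffler and Rivero \cite{LR} used this family to pass from one Euler system to another, by taking leading terms at $f_\beta$. They assume that $f_\beta$ is \emph{non-critical}. This amounts to the non-vanishing of a Kubota--Leopoldt $L$-value at $s=k$, which is an open problem for $k\ge2$.

The family $\hf$ is produced by spectral theory, which gives no formula for it. In this article we determine its first-order term completely. The $L$-value above is, up to a non-zero factor, the $p$-adic period $\pi$ of a mixed Artin--Tate motive of rank two. For each $x\in\QQ^\times$, this motive can be glued to the Kummer motive of $x$ in exactly one way. The result has rank three and has one new period $\Pi(x)$. Our main result, Theorem \ref{thm:main}, is that the tangent line to the eigencurve at $f_\beta$ is spanned by a vector $\partial$ for which
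\[ \partial(\text{weight})=\pi,\qquad
\partial\hf=\sum_{\substack{m,n\ge1\\ p\nmid m}}\psi(m)\tau(n)\,n^k\,\bigl(\pi\log_p m+\Pi(n/m)\bigr)\,q^{mn}. \]
This holds for every $p$-decent Eisenstein series, critical or not, and it includes the eigenvalue of $U_p$. It has the following consequences.
\begin{enumerate}[(i)]
\item Whether or not $\pi$ vanishes, $\Pi(\ell)$ is non-zero for a set of primes $\ell$ of density one. More generally, any given polynomial relation between $\Pi(\ell)$ and $\log_p\ell$ holds only on a set of density zero. This is proved in Section \ref{sect:nonvan}.
\item In weight 2, the derivatives of Hecke eigenvalues are combinations of $p$-adic dilogarithms. For the family through the level one series $E_4$, writing $w$ for the weight, we have
\[ \frac{da_2}{dw}=\log_p2-\frac{8\Li_4(\tfrac12)+\tfrac13(\log_p2)^4}{\zeta_p(3)} \]
whenever $\zeta_p(3)\ne0$. See Section \ref{sect:explicit}.
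\item Let $\hf_N$ be the family through the weight 2 Eisenstein series of prime level $N$. Then the derivative of $a_\ell(\hf_N)$ determines that of $a_N(\hf_\ell)$, by the reciprocity law of Corollary \ref{cor:recip}.
\end{enumerate}
Section \ref{sect:cusp} gives the corresponding formula at cuspidal points, where classes of the kind introduced by Flach take the place of the rank three motives.

We do not prove that $\pi\ne0$. What we show is that $\pi$ is one coordinate of an explicit non-zero vector, all of whose coordinates are periods.

\subsection*{Relation to other work}
Bella\"iche and Chenevier \cite{BC06}, and Bella\"iche \cite{Bel12} in general level, proved that the eigencurve is smooth at $f_\beta$, and \'etale over weight space exactly when $\pi\neq0$. We use the first result and recover the second. The degeneration of Euler systems at $f_\beta$ is studied, assuming non-criticality, in \cite{LR} and by Polo and Rivero \cite{PR25}. Recent work on Wolstenholme primes shows that $\zeta_p(3)\ne0$ for infinitely many $p$ \cite{Bac26}, and indeed for more than a quarter of all $p$ \cite{NW26}.

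Explicit first-order deformations were previously found at weight one points by Darmon--Lauder--Rotger \cite{DLR15} and Betina--Dimitrov--Pozzi \cite{BDP22}, and at critical CM points by Hsu \cite{Hsu20}. In those cases the answer is expressed through logarithms of algebraic numbers. Modulo $p$, first-order Eisenstein deformations in prime level are related to Massey products and to $K_2$ by Wake--Wang-Erickson \cite{WWE20} and Lecouturier \cite{Lec21}. In level one, the periods $\Pi(\ell)$ are among the coefficients of the Chabauty--Kim functions of Dan-Cohen--Wewers \cite{DCW16} and Corwin--Dan-Cohen \cite{CDC20}, who expressed $\Pi(2)$ and $\Pi(3)$ by polylogarithms for $k=3$. We are not aware of an earlier link between these periods and the eigencurve.

The proof pairs a tangent vector with a global class ramified at one auxiliary prime. The use of such classes to control deformations is due to Flach \cite{Fla92}, and was developed by Mazur and Weston \cite{Wes02}. Our treatment of $U_p$ follows the idea of Greenberg and Stevens \cite{GS93}. At an Eisenstein point the auxiliary classes exist canonically, and the local term at $p$ turns out to be a single period.

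\part{Critical-slope Eisenstein series and their periods}

\section{Notations}\label{sect:not}

Fix an odd prime $p$ and a sufficiently large finite extension $L/\Qp$. We write $\log$ for the $p$-adic logarithm with $\log p=0$, $\Frob_\ell$ for an arithmetic Frobenius, and $I_\ell\subset G_\ell$ for inertia and decomposition groups. The cyclotomic character $\eps$ has Hodge--Tate weight $1$. A Dirichlet character $\theta$ is viewed as the Galois character sending $\Frob_\ell$ to $\theta(\ell)$; this is inverse to the convention of \cite{LR}. The Kummer class of $x$ is denoted by $[x]$. Global cohomology is taken with ramification in a large finite set of places, unless we specify the set.

Let $k\ge1$. We consider an Eisenstein series $f$ of weight $k+1$ and level $N$ prime to $p$, of one of two kinds.
\begin{enumerate}[(I)]
\item $f=E_{k+1}(\psi,\tau)$, where $\psi,\tau$ are primitive Dirichlet characters, $N$ is the product of their conductors, and $\psi\tau(-1)=(-1)^{k+1}$. If $k=1$, we require $\tau\psi^{-1}$ to be non-trivial on $G_\ell$ for every $\ell\mid Np$. These are the $p$-decent series of \cite{LR}.
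\item $f=E_2(z)-NE_2(Nz)$ with $N$ prime. Here $k=1$, $\psi=1$, and $\tau$ is the trivial character modulo $N$. Thus $\tau(N)=0$, although $\tau$ is trivial as a Galois character.
\end{enumerate}
In both cases $f_\beta(z)=f(z)-\psi(p)f(pz)$ has the $q$-expansion given in the introduction, and its $U_p$-eigenvalue is $\beta=\tau(p)p^k$. We put
\[ \chi=\tau\psi^{-1}\eps^k, \]
which is an odd character of $G_\QQ$.

\section{Galois representations}

\begin{theorem}[Soul\'e \cite{Sou79,Sou81}]\label{thm:soule}
Let $\theta$ be a Dirichlet character and $n\ge2$. Then $H^2(\QQ,\theta\eps^n)=0$. The space $H^1(\QQ,\theta\eps^n)$ has dimension $1$ if $\theta\eps^n$ is odd, and vanishes if $\theta\eps^n$ is even.
\end{theorem}

\begin{proposition}\label{prop:V}
Up to isomorphism of representations, there is a unique non-split extension
\[ 0\longrightarrow V^+=L(\tau\eps^k)\longrightarrow V\longrightarrow V^-=L(\psi)\longrightarrow0 \]
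which is unramified outside $Np$ and crystalline at $p$.
\end{proposition}

\begin{proof}
For $k\ge2$, apply Theorem \ref{thm:soule} and note that every class in $H^1(\Qp,\chi)$ is crystalline. For $k=1$ we use Kummer theory and the $S$-unit theorem. In case (I) the classes unramified outside $Np$ form a line, spanned by a unit. In case (II) they are spanned by $[N]$ and $[p]$, and the crystalline ones are the multiples of $[N]$.
\end{proof}

Let $B=\Hom(V,V^+)\subset\End V$. The trace of an element of $B$ is the scalar by which it acts on $V^+$, so there is an exact sequence
\[ 0\longrightarrow L(\chi\eps)\longrightarrow B(1)\xrightarrow{\ \tr\ }L(1)\longrightarrow0. \]

\begin{proposition}\label{prop:z}
For each $x\in\QQ^\times$ there is a unique class $z_x\in H^1(\QQ,B(1))$ with $\tr z_x=[x]$. The map $x\mapsto z_x$ is a homomorphism.
\end{proposition}

\begin{proof}
The character $\chi\eps$ is even and $k+1\ge2$. By Theorem \ref{thm:soule} its $H^1$ and $H^2$ vanish, so $\tr$ is an isomorphism on $H^1$.
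\end{proof}

We write $M_x$ for the extension $0\to V^+(1)\to M_x\to V\to0$ with class $z_x$.

\section{Crystalline periods}\label{sect:periods}

Let $W$ be a crystalline representation of $G_p$ such that $1$ is not an eigenvalue of $\varphi$ on $\Dcris(W(1))$. Consider a semistable extension $0\to W(1)\to E\to L\to0$, with class $z$. We filter $\Dst(E)$ using the branch $\log p=0$. The element $1\in L$ has a unique $\varphi$-invariant lift to $\Dst(E)$, and it also has a lift in $\Fil^0$. Subtracting the second from the first defines
\[ \per(z)\in\Dcris(W(1))/\Fil^0 . \]
This is linear in $z$ and functorial in $W$. The same definition applies to $(\varphi,\Gamma)$-modules. On crystalline classes, $\per$ is the Bloch--Kato logarithm up to a sign independent of $W$; see \cite[\S1]{Nek93}. We identify $\Dcris(L(1))$ with $L$ in such a way that $\per([x])=\log x$ for all $x\in\Qp^\times$.

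Now choose a basis $e_0$ of $\Fil^0\Dcris(V)$ and a basis $e_1$ of $\Dcris(V^+)$. Together they form a basis of $\Dcris(V)$, and $\varphi e_1=\beta^{-1}e_1$. The other eigenvalue of $\varphi$ is $\psi(p)^{-1}\ne\beta^{-1}$.

The Hodge--Tate weights of $B(1)$ are $1$ and $k+1$. Hence $\Fil^0\Dcris(B(1))=0$, and every class in $H^1(\Qp,B(1))$ is de Rham, and therefore semistable \cite[\S1]{Nek93}. So $\per(z_x)$ is a linear map $\Dcris(V)\to Le_1$. Its trace is $\log x$, which means that it sends $e_1$ to $(\log x)e_1$.

\begin{definition}
Let $\pi\in L$ be the number for which $v=e_0+\pi e_1$ is an eigenvector of $\varphi$. Define a homomorphism $\Pi:\QQ^\times\to L$ by
\[ \per(z_x)(v)=\Pi(x)\,e_1 . \]
\end{definition}

A change of $e_0$ or $e_1$ multiplies $\pi$ and $\Pi$ by the same non-zero scalar.

We can read these numbers from $M_x$ directly. The surjection $\Dst(M_x)\to\Dcris(V)$ has a unique filtered splitting. Use it to lift $e_0$ and $e_1$, and let $e_2$ be the basis of $\Dcris(V^+(1))$ corresponding to $e_1$. We call a basis of this kind, adapted both to the Hodge filtration and to the Galois-stable flag, a \emph{Hodge basis}. The eigenvectors of $\varphi$ on $\Dst(M_x)$ are then
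\begin{equation}\label{eq:matrix}
e_0+\pi e_1+\Pi(x)e_2,\qquad e_1+(\log x)e_2,\qquad e_2 .
\end{equation}

\begin{remark}
We have $\pi=0$ if and only if $V$ splits at $p$. In case (I), this is equivalent to the vanishing of $L_p(k,\psi\tau^{-1}\omega^{1-k})$, where $\omega$ is the Teichm\"uller character; see \cite{BC06} and \cite[Part A]{LR}. The construction of $M_x$ can also be made with mixed Tate motives over $\QQ(\mu_N)$, since $\Ext^2$ vanishes in that category \cite{DG05}. This explains our terminology, but the proofs use only Galois representations.
\end{remark}

\section{P-adic families}

Let $\cC$ be the eigencurve of tame level $N$, formed with the diamond operators, $U_p$, and $T_\ell$ for $\ell\nmid Np$. It is smooth at $f_\beta$, whether or not this point is critical; see \cite{BC06} and \cite[Theorem 2.16]{Bel12}. Let $U$ be a smooth connected affinoid neighbourhood of $f_\beta$, to be shrunk as needed, and let $X\in\cO(U)$ generate the maximal ideal of $f_\beta$. We write $w\in\cO(U)$ for the weight, so $w\equiv k+1\bmod X$, and $a_p,a_\ell\in\cO(U)$ for the Hecke eigenvalues. By Coleman's classicality theorem, stabilisations of classical cusp forms of level prime to $p$ accumulate at $f_\beta$.

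Let $\cR$ and $\cR_U$ be the Robba rings with coefficients in $L$ and $\cO(U)$. For a unit $\delta$, let $\cR\{\delta\}$ or $\cR_U\{\delta\}$ be the rank one $(\varphi,\Gamma)$-module with a $\Gamma$-invariant generator on which $\varphi$ acts by $\delta$.

\begin{proposition}\label{prop:family}
There is a free $\cO(U)$-module $\hV$ of rank two, with a continuous action of $G_\QQ$ unramified outside $Np$, such that:
\begin{enumerate}[(a)]
\item $\Frob_\ell$ has trace $a_\ell$ for $\ell\nmid Np$, and $\det\hV=\psi\tau\eps^k\exp\bigl((w-k-1)\log\eps\bigr)$;
\item the Sen operator of $\hV$ has determinant $0$;
\item there is a morphism $\hu:\Drig(\hV)\to\cR_U\{a_p^{-1}\}$ which is non-zero modulo $X$;
\item $\hV/X\hV\cong V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the argument of Ribet and Wiles \cite{Wil88}. Over an algebraic closure of the fraction field of $\cO(U)$, the pseudocharacter on $U$ is the trace of a representation $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. It is irreducible, since $U$ has cuspidal points. We may take complex conjugation to be diagonal. Then $a(g)$, $d(g)$ and $b(g)c(h)=a(gh)-a(g)a(h)$ are continuous functions with values in $\cO(U)$. We order the basis so that $a\equiv\tau\eps^k$ and $d\equiv\psi$ modulo $X$.

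All the products $b(g)c(h)$ are then divisible by $X$. Choose one, say $b(g_0)c(h_0)$, of minimal order. Shrink $U$ so that it has no other zero, and conjugate so that $b(g_0)=1$. The entries now lie in $\cO(U)$. The reduction is an extension of $V^-$ by $V^+$, which is non-split because $b(g_0)=1$ and complex conjugation is diagonal.

Properties (a) and (b) hold at the classical points, and so by density on $U$. At these points there is also a non-zero morphism as in (c). By the finiteness and base-change theorems of \cite{KPX} (see also \cite{Kis03}), the morphisms $\Drig(\hV)\to\cR_U\{a_p^{-1}\}$ form a non-zero, finitely generated, torsion-free $\cO(U)$-module. Dividing a non-zero element by the largest possible power of $X$ gives $\hu$.

Finally, the dual of $\hV/X\hV$ has a crystalline period of eigenvalue $\beta$, given by $\hu$ \cite{Ber02}. It has another of eigenvalue $\psi(p)$, given by its subrepresentation $\psi^{-1}$. It is therefore crystalline, and (d) follows from Proposition \ref{prop:V}.
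\end{proof}

\begin{lemma}\label{lem:coinv}
For $\ell\ne p$, the coinvariants $\hV_{I_\ell}$ are free, of rank equal to the number of non-zero terms among $\psi(\ell)$ and $\tau(\ell)$. The classical cuspidal points of $U$ are new at the primes dividing $N$.
\end{lemma}

\begin{proof}
We may assume that $\ell\mid N$. The trace of $\hV$ on $I_\ell$ is constant \cite[\S7.8]{BC09}, so it equals $\psi+\tau$. In case (I), every classical specialisation therefore has conductor divisible by $N$. If both characters are ramified at $\ell$, then $\hV_{I_\ell}=0$. If only one is, they are distinct on $I_\ell$, which then acts through their direct sum. In case (II), inertia acts through the exponential of a nilpotent endomorphism. This endomorphism is non-zero modulo $X$, hence nowhere zero after shrinking $U$, and both claims follow.
\end{proof}

We define $\hf=\sum a_nq^n\in\cO(U)[[q]]$ by the formal Euler product
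\begin{equation}\label{eq:euler}
\sum_{n\ge1}a_nn^{-s}=(1-a_pp^{-s})^{-1}\prod_{\ell\ne p}\det\bigl(1-\ell^{-s}\Frob_\ell\mid\hV_{I_\ell}\bigr)^{-1}.
\end{equation}
By Lemma \ref{lem:coinv} and local-global compatibility, $\hf$ interpolates the $p$-stabilised newforms in $U$. It is the Coleman family through $f_\beta$.

\part{Duality and polylogarithms: background}

This part collects known results in the normalisations that we need.

\section{Local machinery}

For a representation $W$, let $\langle\ ,\ \rangle_\ell$ be the local Tate pairing between $H^1(\QQ_\ell,W)$ and $H^1(\QQ_\ell,W^*(1))$. We choose its sign so that, for every prime $\ell$ including $p$,
\begin{equation}\label{eq:tame}
\langle\eta,[x]\rangle_\ell=\ord_\ell(x)\,\eta(\Frob_\ell)\qquad\text{for unramified }\eta\in\Hom(G_\ell,L).
\end{equation}
For global classes $\xi$ and $z$, class field theory gives
\begin{equation}\label{eq:global}
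\sum_\ell\langle\xi,z\rangle_\ell=0.
\end{equation}
We identify $\End V$ with its dual by the trace form.

\begin{theorem}[Kato {\cite[Chapter II, 1.2.3 and 1.4.1]{Kat93}}]\label{thm:kato}
Let $W$ be crystalline and $\xi\in H^1(\Qp,W)$. There is a unique $\nu\in\Fil^0\Dcris(W)$ such that $\xi$ and the cocycle $g\mapsto\nu\log\eps(g)$ have the same class in $H^1(\Qp,\BdR^+\otimes W)$. If $1$ is not an eigenvalue of $\varphi$ on $\Dcris(W^*(1))$, and $z\in H^1(\Qp,W^*(1))$ is crystalline, then
\[ \langle\xi,z\rangle_p=-\bigl(\nu,\per(z)\bigr). \]
\end{theorem}

The sign is independent of $W$, so it can be found from the case $W=L$, $\xi=\log\eps$, $z=[\ell]$. There $\nu=1$, and \eqref{eq:tame} and \eqref{eq:global} give $\langle\xi,z\rangle_p=-\log\ell$.

Galois cohomology and cup products at $p$ may be computed with $(\varphi,\Gamma)$-modules \cite{Liu08}. Let $t\in\cR$ be the usual period of $\eps$. We shall need the following case of \cite[Th\'eor\`eme 2.22]{Cz08}.

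\begin{proposition}[Colmez]\label{prop:colmez}
For $k\ge1$, the map $H^1(t^k\cR(1))\to H^1(\cR(1))$ is an isomorphism.
\end{proposition}

\section{Polylogarithms}

Let $\Li_n$ be Coleman's $p$-adic polylogarithm \cite{Col82}, and put $\zeta_p(3)=\Li_3(1)=(1-p^{-3})^{-1}L_p(3,\omega^{-2})$. Landen's functional equation at $\frac12$ gives (see \cite{CDC20})
\begin{equation}\label{eq:landen}
\Li_3(\tfrac12)=\tfrac78\zeta_p(3)+\tfrac16(\log2)^3 .
\end{equation}

Let $F$ be a number field with an embedding in $L$, inducing an unramified prime $\mathfrak p$. Periods of representations of $G_F$ are defined as in Section \ref{sect:periods}: one uses the slope decomposition of $\Dst$ at $\mathfrak p$, and then applies the map $F_{\mathfrak p}\otimes L\to L$. For $y\in F^\times\otimes L$, let $K_y$ be the extension of $L$ by $L(1)$ with class $[y]$.

\begin{theorem}[Deligne \cite{Del89}; see \cite{Kim05,Ols11} for the crystalline comparison]\label{thm:polylog}
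Let $z\in F$ be such that $z$ and $1-z$ are units at $\mathfrak p$. There is an extension
\[ 0\longrightarrow(\Sym^{n-1}K_z)(1)\longrightarrow P_n(z)\longrightarrow L\longrightarrow0 \]
whose two-dimensional quotient is $K_{1/(1-z)}$. It is unramified at the primes not dividing $p$ where $z$ and $1-z$ are units, and it is crystalline at $\mathfrak p$. In its standard Hodge basis $h_0,\dots,h_n$, the Frobenius eigenvectors are
\[ h_0+\sum_{j=1}^n\Li_j(z)\,h_j\qquad\text{and}\qquad\sum_{j=i}^n\frac{(\log z)^{j-i}}{(j-i)!}\,h_j\quad(1\le i\le n). \]
\end{theorem}

\part{First-order deformations}

\section{Deformation of Eisenstein series}\label{sect:main}

\subsection{Setup}
Let $\tilde V=\hV/X^2\hV$. Write the Galois action on it as $(1+X\xi(g))\rho(g)$, where $\rho$ is the action on $V$. This defines a class $\xi\in H^1(\QQ,\End V)$. For $h\in\cO(U)$, let $h'$ be the value of $dh/dX$ at $f_\beta$. By Proposition \ref{prop:family}(a),
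\begin{equation}\label{eq:trace}
\tr\xi=w'\log\eps .
\end{equation}
We regard $z_x$ as a class in $H^1(\QQ,(\End V)(1))$, and compute each term of \eqref{eq:global} for the pair $(\xi,z_x)$.

\subsection{Local properties away from $p$}

\begin{proposition}\label{prop:ell}
Let $\ell\ne p$. Then $V^+$ lifts to a $G_\ell$-stable direct summand of the $L[X]/X^2$-module $\tilde V$. The group $G_\ell$ acts on this summand and on the quotient by
\[ \tau\eps^k\cdot(1+X\eta_\ell)\qquad\text{and}\qquad\psi\cdot\bigl(1+X(w'\log\eps-\eta_\ell)\bigr), \]
for an unramified homomorphism $\eta_\ell:G_\ell\to L$. Moreover,
\[ \langle\xi,z_x\rangle_\ell=\ord_\ell(x)\,\eta_\ell(\Frob_\ell). \]
\end{proposition}

\begin{proof}
Since $k\ge1$, the restriction of $\chi^{-1}$ to $G_\ell$ is neither $1$ nor $\eps$. Hence $H^1(\QQ_\ell,\Hom(V^+,V^-))=0$, and $\xi|_{G_\ell}$ is represented by a cocycle whose values preserve $V^+$. This gives the lift. Let $\eta_\ell$ be the action of that cocycle on $V^+$. Like every continuous homomorphism $G_\ell\to L$, it is unramified. The action on the quotient follows from \eqref{eq:trace}.

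If an endomorphism $A$ acts on $V^+$ by the scalar $\eta$, then $\tr(Ab)=\eta\tr(b)$ for all $b\in B$. So $\langle\xi,z_x\rangle_\ell=\langle\eta_\ell,[x]\rangle_\ell$, and we apply \eqref{eq:tame}.
\end{proof}

\subsection{Local properties at $p$}
Let $\nu$ be the element attached to $\xi|_{G_p}$ by Theorem \ref{thm:kato}. It is an endomorphism of $\Dcris(V)$ preserving the filtration.

Let $u:\Drig(V)\to\cR\{\beta^{-1}\}$ be the reduction of $\hu$. It induces a non-zero linear form on $\Dcris(V)$ with $u\circ\varphi=\beta^{-1}u$. This form kills $v$, so we may scale $\hu$ to have $u(e_1)=1$.

\begin{proposition}\label{prop:nu}
There is $\lambda\in L$ such that $\nu(e_0)=0$ and $\nu(e_1)=\lambda v$. We have $w'=\lambda\pi$.
\end{proposition}

\begin{proof}
After a change of basis congruent to the identity modulo $X$, the action of $g\in G_p$ on $\BdR^+\otimes\tilde V$ is the undeformed action followed by $1+X\nu\log\eps(g)$.

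Since $\nu$ preserves $\Fil^0$, we have $\nu(e_0)=\nu_0e_0$ for a scalar $\nu_0$. Let $\nu_1$ be the scalar by which $\nu$ acts on $\Dcris(V)/\Fil^0$. Reducing modulo $t$ shows that the Sen operator of $\tilde V$ has eigenvalues $X\nu_0$ and $k+X\nu_1$. Its determinant is $kX\nu_0$, so $\nu_0=0$ by Proposition \ref{prop:family}(b).

Next, $\hu\bmod X^2$ is a crystalline period of the dual of $\tilde V$ \cite{Ber02}. It thus gives an equivariant map from $\BdR\otimes\tilde V$ to $\BdR\otimes L[X]/X^2$. In the basis above, write its value on $d\in\Dcris(V)$ as $u(d)+Xu_1(d)$. Equivariance says that
\[ (g-1)\,u_1(d)=u(\nu d)\log\eps(g)\qquad(g\in G_p). \]
The cocycle $\log\eps$ is not a coboundary in $\BdR$. So $u\circ\nu=0$, and the image of $\nu$ lies in $\ker u=Lv$. This gives $\lambda$. Finally, \eqref{eq:trace} gives $w'=\tr\nu=\lambda\pi$.
\end{proof}

Let $\eta_p:G_p\to L$ be the unramified homomorphism with $\eta_p(\Frob_p)=a_p'/\beta$. An unramified character sending $\Frob_p$ to $\delta$ has $(\varphi,\Gamma)$-module $\cR\{\delta^{-1}\}$. Hence $\eta_p$ is the class of $\cR_U\{a_p^{-1}\}/X^2$ as a self-extension of $\cR\{\beta^{-1}\}$.

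\begin{lemma}\label{lem:z0}
There is a class $z^\circ\in H^1(\Qp,B(1))$ such that
\[ \tr z^\circ=[p],\qquad\per(z^\circ)=0,\qquad\langle\xi,z^\circ\rangle_p=\eta_p(\Frob_p). \]
\end{lemma}

\begin{proof}
The element $t^ke_1$ generates $\Drig(V^+)$. So $e_1$ defines a morphism
\[ \iota:t^k\cR\{\beta^{-1}\}\longrightarrow\Drig(V^+), \]
and $u\circ\iota$ is the inclusion of $t^k\cR\{\beta^{-1}\}$ in $\cR\{\beta^{-1}\}$. Thus $h\mapsto\iota\circ h\circ u$ is a morphism $t^k\cR\to\Drig(B)$ whose composite with the trace is the inclusion $t^k\cR\subset\cR$.

By Proposition \ref{prop:colmez}, the class $[p]$ comes from a unique $y\in H^1(t^k\cR(1))$. Let $z^\circ=\iota\,y\,u$ be its image in $H^1(\Qp,B(1))$. Then $\tr z^\circ=[p]$. The extension $y$ is semistable, because it agrees with $[p]$ after inverting $t$. The inclusion $t^k\cR(1)\subset\cR(1)$ is an isomorphism on $\Dcris$, and $\Fil^0$ vanishes on both sides. By functoriality $\per(y)=\log p=0$, and hence $\per(z^\circ)=0$.

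Since $\hu\bmod X^2$ is a morphism of self-extensions lifting $u$, we have
\[ u\,\xi=\eta_p\,u\qquad\text{in }\Ext^1\bigl(\Drig(V),\cR\{\beta^{-1}\}\bigr). \]
By the cyclic invariance of the trace,
\[ \tr(\xi\cup\iota\,y\,u)=(u\,\xi\,\iota)\cup y=\eta_p\cup(u\,\iota\,y)=\eta_p\cup[p]. \]
The last assertion now follows from \eqref{eq:tame}.
\end{proof}

\begin{proposition}\label{prop:p}
For all $x\in\QQ^\times$, we have $\langle\xi,z_x\rangle_p=\ord_p(x)\,\eta_p(\Frob_p)-\lambda\,\Pi(x)$.
\end{proposition}

\begin{proof}
Let $z=z_x-\ord_p(x)z^\circ\in H^1(\Qp,B(1))$. The monodromy of this semistable class lies in $\Dcris(B)^{\varphi=1}$. That space is the line spanned by the projector onto $Le_1$ along $Lv$, and the trace is injective on it. Since $\tr z$ is the Kummer class of a $p$-adic unit, the monodromy vanishes and $z$ is crystalline.

By Lemma \ref{lem:z0} we have $\per(z)=\per(z_x)$. So Theorem \ref{thm:kato} gives
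\[ \langle\xi,z\rangle_p=-\tr\bigl(\per(z_x)\circ\nu\bigr). \]
By Proposition \ref{prop:nu}, the endomorphism $\per(z_x)\circ\nu$ kills $e_0$ and sends $e_1$ to $\lambda\Pi(x)e_1$. Its trace is $\lambda\Pi(x)$. Adding the contribution of $z^\circ$ gives the result.
\end{proof}

\subsection{Leading terms}

\begin{theorem}\label{thm:main}
Let $f$ be an Eisenstein series of either kind in Section \ref{sect:not}. The tangent line to $\cC$ at $f_\beta$ has a unique basis $\partial$ such that $\partial w=\pi$ and
\[ \partial\hf=\sum_{\substack{m,n\ge1\\ p\nmid m}}\psi(m)\tau(n)\,n^k\,\bigl(\pi\log m+\Pi(n/m)\bigr)\,q^{mn}. \]
In particular $\partial a_p=\beta\,\Pi(p)$, and for every prime $\ell\ne p$,
\begin{equation}\label{eq:al}
\partial a_\ell=\psi(\ell)\,\pi\log\ell+\bigl(\tau(\ell)\ell^k-\psi(\ell)\bigr)\Pi(\ell).
\end{equation}
\end{theorem}

\begin{proof}
Insert Propositions \ref{prop:ell} and \ref{prop:p} into \eqref{eq:global}, taking $x$ to be a prime $\ell$. This gives
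\[ \eta_\ell(\Frob_\ell)=\lambda\,\Pi(\ell)\qquad\text{for every prime $\ell$, including }\ell=p. \]
Recall also that $w'=\lambda\pi$. Define two completely multiplicative functions with values in $L[X]/X^2$ by
\[ A(m)=\psi(m)\Bigl(1+\lambda X\bigl(\pi\log m-\Pi(m)\bigr)\Bigr),\qquad C(n)=\tau(n)n^k\bigl(1+\lambda X\,\Pi(n)\bigr). \]
By Lemma \ref{lem:coinv} and Proposition \ref{prop:ell}, the Euler factor of \eqref{eq:euler} at $\ell\ne p$ is congruent modulo $X^2$ to
\[ (1-A(\ell)\ell^{-s})^{-1}(1-C(\ell)\ell^{-s})^{-1}. \]
(In case (II) with $\ell=N$, the coinvariants have rank one, so they are the unramified quotient lifting $V^-$.) At $p$ we have $a_p\equiv C(p)$. Therefore
\[ \hf\equiv\sum_{\substack{m,n\ge1\\p\nmid m}}A(m)C(n)\,q^{mn}\pmod{X^2}. \]

It remains to see that $\lambda\ne0$. Near $f_\beta$, the weight and finitely many Hecke operators embed $\cC$ in an affine space, and the diamond operators are constant. If $\lambda$ were zero, all these functions would be constant modulo $X^2$. This is impossible, as $d/dX$ is a non-zero tangent vector. So we may take $\partial=\lambda^{-1}d/dX$, and uniqueness follows for the same reason.
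\end{proof}

Thus $w$ is a local parameter at $f_\beta$ exactly when $\pi\ne0$. In that case
\begin{equation}\label{eq:dw}
\frac{da_\ell}{dw}=\psi(\ell)\log\ell+\bigl(\tau(\ell)\ell^k-\psi(\ell)\bigr)\frac{\Pi(\ell)}{\pi}\quad(\ell\ne p),\qquad\frac1\beta\,\frac{da_p}{dw}=\frac{\Pi(p)}{\pi},
\end{equation}
where all derivatives are taken at $f_\beta$. Read from right to left, these formulae compute the ratios $\Pi(\ell)/\pi$, for $\ell\nmid N$, as limits of difference quotients of Hecke eigenvalues of classical cusp forms.

\section{Non-vanishing of periods}\label{sect:nonvan}

\begin{theorem}\label{thm:nonvan}
Let $Q\in L[S,T]$ be non-zero. The set of primes $\ell$ with $Q(\log\ell,\Pi(\ell))=0$ has density zero. In particular, $\Pi(\ell)\ne0$ for a set of primes of density one.
\end{theorem}

\begin{proof}
Let $\tilde\rho$ be the representation on $\tilde V$, and rescale $X$ so that $\lambda=1$. For $g\in G_\QQ$ with $\chi(g)\ne1$, put
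\[ \Phi(g)=\frac{(\tr\tilde\rho(g))'-\pi\psi(g)\log\eps(g)}{\tau\eps^k(g)-\psi(g)} . \]
This is a continuous class function on an open set. By \eqref{eq:al}, $\Phi(\Frob_\ell)=\Pi(\ell)$ for $\ell\nmid Np$.

Let $H$ be the intersection of the kernels of $\psi$, $\tau$ and $\eps$. Write $\tilde\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ as in Proposition \ref{prop:family}. The restrictions to $H$ of $b\bmod X$ and of $c'$ are homomorphisms. They are the restrictions of classes in $H^1(\QQ,\chi)$ and $H^1(\QQ,\chi^{-1})$. The first class is non-zero because $V$ is non-split. The second is non-zero because $\nu(e_1)=v$ does not lie in $\Dcris(V^+)$. By inflation--restriction, both homomorphisms are non-zero. They are linearly independent, since conjugation acts on them by different characters.

Choose $g_1,g_2\in H$ such that $s=b(g_1)c'(g_2)-b(g_2)c'(g_1)$ is non-zero modulo $X$, and let $h=g_1g_2g_1^{-1}g_2^{-1}$. Then $b(h)\equiv0\bmod X$ and $c'(h)=0$. Comparing the upper left entries in $g_1g_2=hg_2g_1$, and using $\det\tilde\rho(h)=1$, we find
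\[ \tilde\rho(h)=1+X\begin{pmatrix}s&*\\0&-s\end{pmatrix}. \]
It follows that $\Phi(gh^j)=\Phi(g)+js$ and $\eps(gh^j)=\eps(g)$ for all $j\in\ZZ$.

Let $Z_0$ be the set of $g$ for which $\chi(g)=1$ or $Q(\log\eps(g),T)$ is the zero polynomial. It has Haar measure zero. Let $Z$ be the set of $g\notin Z_0$ with $Q(\log\eps(g),\Phi(g))=0$. For each $g$, there are at most $\deg Q$ integers $j$ with $gh^j\in Z$. Averaging over $0\le j<J$ and letting $J\to\infty$ shows that $Z$ has measure zero. The set $Z\cup Z_0$ is closed and stable under conjugation, so the Chebotarev density theorem completes the proof.
\end{proof}

\section{Explicit formulae}\label{sect:explicit}

\subsection{Weight two}
Suppose that $k=1$. Let $F$ be the real abelian field cut out by $\tau\psi^{-1}$, and fix an embedding $F\hookrightarrow L$, inducing a prime $\mathfrak p$. In case (I), let $\gamma$ span the $\psi\tau^{-1}$-eigenspace of $\cO_F^\times\otimes L$. In case (II), we have $F=\QQ$ and we put $\gamma=N$. Then $V\otimes\psi^{-1}$ restricts to $K_\gamma$ on $G_F$. Also $\log\gamma\ne0$, by Leopoldt's conjecture for abelian fields (Brumer's theorem).

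We have $H^1(F,L(2))=H^2(F,L(2))=0$ by Theorem \ref{thm:soule}. So for $y,x\in F^\times\otimes L$ there is a unique representation $M_{y,x}$ with graded pieces $L(2),L(1),L$, quotient $K_y$, and subrepresentation $K_x(1)$. Let $\Pi(y,x)$ be its corner period, as in \eqref{eq:matrix}. By uniqueness, $M_x\otimes\psi^{-1}$ restricts to $M_{\gamma,x}$. Hence $\pi\ne0$ and
\begin{equation}\label{eq:restr}
\Pi(x)/\pi=\Pi(\gamma,x)/\log\gamma .
\end{equation}

\begin{lemma}\label{lem:bilinear}
The function $\Pi(y,x)$ is bilinear, and $\Pi(y,x)+\Pi(x,y)=\log x\log y$. If $z$ and $1-z$ are units at $\mathfrak p$, then $\Pi(1-z,z)=-\Li_2(z)$.
\end{lemma}

\begin{proof}
We may view $M_{y,x}$ as an extension of $K_y$ by $L(2)$, whose class is linear in $x$. We may also view it as an extension of $L$ by $K_x(1)$, whose class is linear in $y$. Bilinearity follows from the linearity of $\per$. Next, $M_{x,x}=\Sym^2K_x$, with Hodge basis $\frac12e_0^2,e_0e_1,e_1^2$. Expanding $\frac12(e_0+(\log x)e_1)^2$ gives $\Pi(x,x)=\frac12(\log x)^2$, and polarisation gives the second claim. Finally, $M_{1/(1-z),z}=P_2(z)$, and we apply Theorem \ref{thm:polylog}.
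\end{proof}

\begin{theorem}\label{thm:dilog}
Let $k=1$ and $\ell\ne p$. Suppose that
\[ \gamma\otimes\ell=\sum_jn_j\,(1-z_j)\otimes z_j\qquad\text{in }F^\times\otimes F^\times\otimes L, \]
where $n_j\in L$, and $z_j$ and $1-z_j$ are units at $\mathfrak p$. Then
\[ \frac{da_\ell}{dw}=\psi(\ell)\log\ell+\frac{\psi(\ell)-\tau(\ell)\ell}{\log\gamma}\sum_jn_j\Li_2(z_j). \]
If $p\ge7$, such an expression for $\gamma\otimes\ell$ exists for every $\ell\ne p$.
\end{theorem}

\begin{proof}
The formula follows from \eqref{eq:dw}, \eqref{eq:restr} and Lemma \ref{lem:bilinear}. Let $R$ be the localisation of $\cO_F$ at $\mathfrak p$. If its residue field has more than five elements, then $K_2(R)$ is the quotient of $R^\times\otimes R^\times$ by the Steinberg relations \cite{vdK77}. This group injects into $K_2(F)$ \cite{DS75}, which is torsion \cite{Gar71}. Hence the Steinberg relations span $R^\times\otimes R^\times\otimes L$.
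\end{proof}

For example, take $f=E_2(z)-2E_2(2z)$ and $p\ge5$. The choice $z_1=3$ gives
\[ \frac{da_3}{dw}=\log3-\frac{2\Li_2(3)}{\log2}. \]
The symmetry in Lemma \ref{lem:bilinear} gives a statement in which no periods appear.

\begin{corollary}\label{cor:recip}
For a prime $N\ne p$, let $\hf_N$ be the family through the critical-slope stabilisation of $E_2(z)-NE_2(Nz)$. For a prime $\ell\nmid Np$, put
\[ \{N,\ell\}=\frac1{\ell-1}\left(\frac1{\log\ell}\,\frac{da_\ell(\hf_N)}{dw}\bigg|_{w=2}-1\right). \]
Then $\{N,\ell\}+\{\ell,N\}=1$.
\end{corollary}

\begin{proof}
By \eqref{eq:dw} and \eqref{eq:restr}, we have $\{N,\ell\}=\Pi(N,\ell)/(\log N\log\ell)$. Now apply Lemma \ref{lem:bilinear}.
\end{proof}

\subsection{Weight four}

\begin{theorem}\label{thm:E4}
Let $f=E_4$, of level one, and suppose that $\zeta_p(3)\ne0$. Then
\[ \frac{da_2}{dw}=\log2-\frac{8\Li_4(\tfrac12)+\tfrac13(\log2)^4}{\zeta_p(3)} . \]
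\end{theorem}

\begin{proof}
The required period was found in \cite{DCW16}. We recompute it in our conventions. Put $z=\frac12$ and $W=(\Sym^3K_z)(1)$. Both $P_4(z)$ and $\Sym^4K_z$ are extensions of $L$ by $W$, unramified outside $2p$ and crystalline at $p$. After scaling, the period of the second is $\sum_{j=1}^4(\log z)^jh_j/j!$. Their sum is a class $\kappa\in H^1(\QQ,W)$ with
\[ \per(\kappa)=\sum_{j=1}^4\Bigl(\Li_j(z)+\frac{(\log z)^j}{j!}\Bigr)h_j . \]
The image of $\kappa$ in $H^1(\QQ,L(1))$ is a multiple of $[2]$. Its period is $\Li_1(z)+\log z=0$, so it vanishes. Since also $H^1(\QQ,L(2))=0$, the class $\kappa$ comes from the subrepresentation $K_z(3)\subset W$.

We obtain an extension $M$ of $L$ by $K_z(3)$. By \eqref{eq:landen}, its Frobenius eigenvectors are
\[ h_0+\tfrac78\zeta_p(3)h_3+\bigl(\Li_4(\tfrac12)+\tfrac1{24}(\log2)^4\bigr)h_4,\qquad h_3+(\log z)h_4,\qquad h_4 . \]
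The quotient $M/L(4)$ has non-zero period, so it is non-split and isomorphic to $V$. Hence $M\cong M_{1/2}$ by Proposition \ref{prop:z}. Comparing with \eqref{eq:matrix} gives
\[ \frac{\Pi(2)}{\pi}=-\frac{\Pi(\frac12)}{\pi}=-\frac87\cdot\frac{\Li_4(\frac12)+\frac1{24}(\log2)^4}{\zeta_p(3)} . \]
Finally, \eqref{eq:dw} reads $da_2/dw=\log2+7\,\Pi(2)/\pi$.
\end{proof}

\begin{remark}
The hypothesis holds whenever $p\ge5$ does not divide the Bernoulli number $B_{p-3}$. The formula can be compared with classical cusp forms, although this plays no part in the proof. For $p=3$, the right-hand side is $24$ modulo $81$. The cusp form of weight 22 has $a_2=-288$, and the difference quotient $(-288-9)/(22-4)$ is also $24$ modulo $81$. For $p=5$, the two terms on the right are each $10$ modulo $25$, and they cancel. Correspondingly, one of the weight 24 eigenvalues $540\pm12\sqrt{144169}$ is congruent to $9$ modulo $125$.
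\end{remark}

\section{Deformation of cusp forms}\label{sect:cusp}

\subsection{Setup}
Now let $g$ be a cuspidal newform of weight $k+1\ge2$ and level $N$ prime to $p$. Let $\beta$ be a simple root of its Hecke polynomial at $p$, and let $(V,\rho)$ be the representation with $\tr\rho(\Frob_\ell)=a_\ell(g)$. By Newton and Thorne \cite{NT23}, $H^1_{\mathrm f}(\QQ,\Ad^0V)=0$. It follows that $\cC$ is smooth at $g_\beta$ \cite{Bel12}.

The Greenberg--Wiles formula then gives $H^1_{\mathrm f}(\QQ,\End V)=H^1_{\mathrm f}(\QQ,(\End V)(1))=0$. Let $\ell\nmid Np$. By Poitou--Tate duality, there is a unique class $\kappa_\ell\in H^1(\QQ,(\End V)(1))$ which is in $H^1_{\mathrm f}$ away from $\ell$, and which is congruent to $\rho(\Frob_\ell)\cdot[\ell]$ modulo $H^1_{\mathrm f}$ at $\ell$. For elliptic curves, Flach \cite{Fla92} constructed such classes geometrically.

Let $\nu_\beta$ be a non-zero endomorphism of $\Dcris(V)$ with kernel $\Fil^0$, whose image is the eigenline of $\varphi$ with eigenvalue different from $\beta^{-1}$. It is unique up to a scalar.

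\subsection{Leading terms}

\begin{theorem}
The tangent line to $\cC$ at $g_\beta$ has a basis $\partial$ such that
\[ \partial w=\tr\nu_\beta,\qquad\partial a_\ell=\tr\bigl(\nu_\beta\circ\per(\kappa_\ell)\bigr)\quad\text{for all }\ell\nmid Np . \]
\end{theorem}

\begin{proof}
Since $V$ is absolutely irreducible, it extends to a family near $g_\beta$. Properties (b) and (c) of Proposition \ref{prop:family} hold for this family, with the same proof. Define $\xi$ and $\nu$ as in Section \ref{sect:main}. The proof of Proposition \ref{prop:nu} gives $\nu=\lambda\nu_\beta$ and $w'=\lambda\tr\nu_\beta$, for some $\lambda\in L$.

By purity, $H^1_{\mathrm f}$ of $(\End V)(1)$ vanishes at every prime other than $p$, and $1$ is not an eigenvalue of $\varphi$ on $\Dcris((\End V)(1))$. So only $\ell$ and $p$ contribute to \eqref{eq:global} for the pair $(\xi,\kappa_\ell)$. By \eqref{eq:tame}, the term at $\ell$ is $\tr\bigl(\xi(\Frob_\ell)\rho(\Frob_\ell)\bigr)=a_\ell'$. By Theorem \ref{thm:kato}, the term at $p$ is $-\lambda\tr(\nu_\beta\circ\per(\kappa_\ell))$.

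If $\lambda=0$, the first-order deformation has constant trace, so it is trivial. Then $a_p'=0$ as well, because $\beta$ is a simple root. This contradicts the non-vanishing of $d/dX$. Hence $\partial=\lambda^{-1}d/dX$ has the required properties.
\end{proof}

\end{document}
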